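\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\I}{\mathcal I}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\out}{out}
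\DeclareMathOperator{\inw}{in}

\begin{document}

\title[The moment map flow for quivers]{An elementary treatment of the moment map flow for representations of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harada and Wilkin proved that the negative gradient flow of the norm-square of the moment map converges for every linear action of a compact group. For quivers they also proved that the Morse and Harder--Narasimhan stratifications agree, and that the limit of the flow is the graded object of the Harder--Narasimhan--Jordan--H\"older filtration. We give short proofs of these three theorems in their full generality. Convergence comes from dividing the weights of a maximal torus into small and large ones. The Harder--Narasimhan filtration is obtained from the growth rates of solutions of a linear differential equation. Neither {\L}ojasiewicz's theorem nor any geometric invariant theory is used.
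\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to simplify the foundations of Morse theory on the space of representations of a quiver. We begin with the problem. The method of Atiyah--Bott \cite{AB83} and Kirwan \cite{Kir84} computes the cohomology of a symplectic quotient by stratifying the original space according to the limit of the negative gradient flow of the norm-square of the moment map. On a vector space this function need not be proper, and two questions arise. Does the flow converge? If so, can its limit be found from the initial condition by algebra alone?

Harada and Wilkin \cite{HW11} answered the first question for all linear actions, and the second for quivers, in Theorems 1.1--1.3 of their paper. We reprove these three theorems using linear algebra, the conjugacy of maximal tori, and the basic theory of ordinary differential equations. We do not revisit their later results on local coordinates and Kirwan surjectivity.

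The first theorem holds for an arbitrary parameter $\alpha$, central or not.

\begin{theorem}\label{thm:convergence}
Let a compact connected Lie group $G$ act unitarily on a finite-dimensional hermitian vector space $V$, with moment map $\Phi:V\to\g^*\cong\g$. Let $\alpha\in\g$ and $f=\|\Phi-\alpha\|^2$. Then every trajectory of $-\grad f$ is defined for all $t\ge0$, has finite length, and converges to a critical point of $f$.
\end{theorem}

The proof in \cite{HW11} bounds the trajectory by a lemma of Sjamaar on complex orbits \cite[Lemma 4.10]{Sja98}, and then applies the gradient inequality of {\L}ojasiewicz for analytic functions \cite{Loj84}, as in \cite{Ler05}. The earlier work closest to ours is that of Fisher \cite[Theorem 4.7]{Fis14}. For central $\alpha$ he replaces both ingredients by a global gradient inequality with exponent $3/4$. His proof passes to a maximal torus, localizes in the value of the moment map, and adapts an argument of Neeman \cite[Theorem A.1]{Nee85} (see also \cite{Wal16}). Our Proposition~\ref{prop:gradient} is a form of Fisher's inequality, and we keep his passage to the torus. What is new is the rest of the proof, which consists of one splitting of a finite sum (Lemma~\ref{lem:split}) and Pythagoras' theorem. The same splitting lets us treat non-central $\alpha$.

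Now let $Q=(\I,E)$ be any finite quiver, $\bv$ a dimension vector, and $\alpha\in(i\R)^\I$ a central parameter. The space $\Rep(Q,\bv)$ is stratified in two ways: by the critical type of the limit of the flow, and by Harder--Narasimhan type \cite{Rei03}. The definitions are recalled in Sections~\ref{subsec:quivers} and~\ref{subsec:critical}.

\begin{theorem}\label{thm:strata}
The Harder--Narasimhan type of $A\in\Rep(Q,\bv)$ equals the critical type of the limit of the trajectory of $-\grad f$ starting at $A$. Thus the Morse and Harder--Narasimhan stratifications of $\Rep(Q,\bv)$ are the same.
\end{theorem}

In \cite{HW11} the two stratifications are first compared near the critical sets, using King's correspondence \cite{Kin94}. The comparison is then spread along complex orbits by a distance decreasing formula. Hoskins \cite{Hos14} gave a second proof, which identifies both stratifications with that of Hesselink through Kempf's theory of optimal one-parameter subgroups.

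We work with a single trajectory $g(t)Ag(t)^{-1}$, and show that the Harder--Narasimhan filtration of $A$ is the filtration by the exponential growth rate of $\|g(t)v\|$. Growth filtrations of this kind were used for the K\"ahler--Ricci flow by Chen, Sun and Wang \cite{CSW18}, and much finer asymptotics of moment map flows are obtained in \cite{HKKP23,Lam26}. Here the growth filtration is the means of proof. All we need to know about it is a classical dimension count going back to Perron \cite{Per29}, which we prove in Lemma~\ref{lem:perron}.

The third theorem determines the limit up to isomorphism.

\begin{theorem}\label{thm:limit}
The limit of the trajectory of $-\grad f$ starting at $A\in\Rep(Q,\bv)$ is isomorphic to the graded object of any Harder--Narasimhan--Jordan--H\"older filtration of $A$.
\end{theorem}

As in \cite{HW11} and in gauge theory \cite{Don83,DW04}, we obtain the isomorphism as a limit of rescaled homomorphisms. The equality case of one trace inequality (Lemma~\ref{lem:critical}) splits the limit in advance, so no induction over quotients is needed. A different proof, through the Kempf--Ness theorem, appears in \cite{deA17}.

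Sections~\ref{sec:flow}, \ref{sec:HN} and~\ref{sec:limit} prove the three theorems in order. In Section~\ref{sec:applications} we observe that King's existence theorem, which earlier proofs take as input, is now a consequence.

\section{Preliminaries}\label{sec:prelim}

We use the sign conventions of \cite{HW11}. All vector spaces are finite-dimensional.

\subsection{Linear actions and moment maps}

Write $(\cdot,\cdot)$ for the real part of a hermitian product, and $ux$ for the action of $u\in\g$ on $x\in V$. Fix an invariant inner product $\langle\cdot,\cdot\rangle$ on $\g$. A moment map is an equivariant map $\Phi:V\to\g$ with $\langle d\Phi_x(X),u\rangle=-(iux,X)$. It is unique up to a central constant, which we absorb into $\alpha$. We may therefore assume that
\begin{equation}\label{eq:moment}
\langle\Phi(x),u\rangle=-\tfrac12(iux,x).
\end{equation}
Put $\beta=\beta(x)=\Phi(x)-\alpha$. Differentiating $f=\|\beta\|^2$, and differentiating the equivariance of $\Phi$, we get
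\begin{equation}\label{eq:gradient}
\grad f(x)=-2i\beta x,\qquad d\Phi_x(ux)=[u,\Phi(x)].
\end{equation}

Fix a maximal torus of $G$, with Lie algebra $\ft$. Every element of $\g$ is conjugate to an element of $\ft$, and central elements lie in $\ft$. There is a finite set of \emph{weights} $w\in\ft$ and an orthogonal decomposition $V=\bigoplus_w V_w$ such that $\xi\in\ft$ acts on $V_w$ as $i\langle w,\xi\rangle$. Write $x=\sum_w x_w$ and $p_w=\frac12\|x_w\|^2$, and let $\Phi_\ft$ be the orthogonal projection of $\Phi$ to $\ft$. Then
\begin{equation}\label{eq:weights}
\Phi_\ft(x)=\sum_w p_w w,\qquad \|\xi x\|^2=2\sum_w p_w\langle w,\xi\rangle^2\quad(\xi\in\ft).
\end{equation}

\subsection{Quivers, slopes and filtrations}\label{subsec:quivers}

Take hermitian spaces $V_\ell$ of dimension $v_\ell$ for $\ell\in\I$, and let $W=\bigoplus_\ell V_\ell$. We regard a point $A$ of
\[
\Rep(Q,\bv)=\bigoplus_{a\in E}\Hom(V_{\out(a)},V_{\inw(a)})
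\]
as a family of endomorphisms $A_a$ of $W$, extended by zero. The groups $G=\prod_\ell U(V_\ell)$ and $G_\C=\prod_\ell GL(V_\ell)$ act by conjugation, and the $G_\C$-orbits are the isomorphism classes. For the trace inner products, \eqref{eq:moment} gives $\Phi(A)=\frac i2\sum_a[A_a,A_a^*]$. The parameter $\alpha$ acts on $V_\ell$ as the scalar $\alpha_\ell$. In terms of the self-adjoint operator $H(A)=-i\beta(A)$, which preserves each $V_\ell$, we have
\begin{equation}\label{eq:H}
H(A)=\tfrac12\sum_a[A_a,A_a^*]+i\alpha,\qquad (\grad f(A))_a=2[H(A),A_a].
\end{equation}

A \emph{subrepresentation} of $A$ is a graded subspace $U=\bigoplus_\ell U_\ell$ of $W$ that is invariant under every $A_a$. The \emph{degree} of a graded space $U$ is $\deg U=\sum_\ell i\alpha_\ell\dim U_\ell$, and for $U\ne0$ its \emph{slope} is $\deg U/\dim U$. Both depend only on the dimension vector. A nonzero representation is \emph{semistable} if no nonzero subrepresentation has larger slope. It is \emph{stable} if every nonzero proper subrepresentation has smaller slope, or equivalently if every nonzero proper quotient has larger slope.

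The \emph{Harder--Narasimhan filtration} of $A$ is the unique filtration by subrepresentations whose successive quotients are semistable with strictly decreasing slopes \cite[Proposition 2.5]{Rei03}. The sequence of dimension vectors of these quotients is the \emph{Harder--Narasimhan type}. A \emph{Harder--Narasimhan--Jordan--H\"older filtration} is a refinement that divides each quotient into stable pieces of the same slope. Its \emph{graded object} is the direct sum of these pieces.

\section{The gradient flow of $\|\Phi-\alpha\|^2$}\label{sec:flow}

In this section we prove Theorem~\ref{thm:convergence} and then describe the critical points in the quiver case. The letter $C$ denotes a constant, independent of $x$, which may change from line to line.

\subsection{Convergence for a central parameter}

The following lemma separates the weights that are small on a given $\xi\in\ft$ from the others.

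\begin{lemma}\label{lem:split}
There is a constant $C$ with the following property. Let $x\in V$, $\xi\in\ft$, $\eps>\|\xi x\|$ and $\delta>0$. Then there are a subspace $Y\subseteq\ft$ spanned by weights and an element $r\in\ft$ such that
\[
\Phi_\ft(x)-r\in Y,\qquad \|P\xi\|\le C\delta,\qquad \|r\|\le C\eps^2/\delta^2,\qquad |\langle r,\xi\rangle|\le\eps^2/\delta,
\]
where $P$ is the orthogonal projection onto $Y$.
\end{lemma}

\begin{proof}
Let $S$ be the set of weights with $|\langle w,\xi\rangle|\le\delta$. Let $Y$ be its span and let $r=\sum_{w\notin S}p_ww$. The first claim follows from \eqref{eq:weights}. The function $y\mapsto\max_{w\in S}|\langle w,y\rangle|$ is a norm on $Y$, and its value at $P\xi$ is at most $\delta$. Since there are only finitely many possible sets $S$, this gives the second claim. Finally, \eqref{eq:weights} gives $\sum_wp_w\langle w,\xi\rangle^2\le\eps^2$, so
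\[
\sum_{w\notin S}p_w\le\eps^2/\delta^2,\qquad \sum_{w\notin S}p_w|\langle w,\xi\rangle|\le\eps^2/\delta.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gradient}
Suppose that $\alpha$ is central. Let $\Lambda$ be the finite set of numbers $\dist(\alpha,Y)^2$, where $Y$ runs over the subspaces of $\ft$ spanned by weights, including $Y=0$. Then for all $x\in V$,
\[
\dist(f(x),\Lambda)^{3/4}\le C\|\grad f(x)\|.
\]
\end{proposition}

\begin{proof}
Both sides are $G$-invariant, so we may assume that $\Phi(x)\in\ft$. Then $\beta\in\ft$. Take $\eps>\|\beta x\|$ and apply Lemma~\ref{lem:split} with $\xi=\beta$ and $\delta=\eps^{2/3}$. We obtain
\[
\|P\beta\|\le C\delta,\qquad\|r\|\le C\delta,\qquad|\langle r,\beta\rangle|\le\delta^2 .
\]
Since $\beta-r\equiv-\alpha$ modulo $Y$, Pythagoras' theorem gives
\[
\dist(\alpha,Y)^2=\|\beta-r\|^2-\|P(\beta-r)\|^2
=f(x)-2\langle r,\beta\rangle+\|r\|^2-\|P\beta-Pr\|^2 .
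\]
Hence $\dist(f(x),\Lambda)\le C\delta^2=C\eps^{4/3}$. Now let $\eps$ decrease to $\|\beta x\|=\frac12\|\grad f(x)\|$.
\end{proof}

The step from a gradient inequality to finite length is the usual one \cite{Loj84}.

\begin{proof}[Proof of Theorem~\ref{thm:convergence} for central $\alpha$]
Let $x(t)$, $0\le t<T$, be a maximal trajectory. We may assume that it is not constant, so that $\grad f$ never vanishes on it. Since $\frac d{dt}f(x(t))=-\|\grad f\|^2$, we can use $s=f(x(t))$ as the variable of integration. Proposition~\ref{prop:gradient} gives
\begin{equation}\label{eq:length}
\int_0^T\|\dot x\|\,dt=\int_0^T\frac{-\frac d{dt}f(x(t))}{\|\grad f\|}\,dt\le C\int_0^{f(x(0))}\frac{ds}{\dist(s,\Lambda)^{3/4}}<\infty ,
\end{equation}
because $\Lambda$ is finite and $3/4<1$. Thus $x(t)$ converges as $t\to T$, and maximality forces $T=\infty$. The function $\|\grad f(x(t))\|$ is integrable and has a limit, so that limit is zero.
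\end{proof}

\subsection{Convergence for an arbitrary parameter}

This subsection is not needed for quivers. For general $\alpha$ we reduce to the stabilizer of $\alpha$, at the cost of a factor $1+\|x\|^2$. A second use of Lemma~\ref{lem:split} keeps this factor bounded along the flow.

\begin{lemma}\label{lem:noncentral}
Let $\alpha\in\g$ and $f_0\ge0$. There are a nonempty finite set $\Lambda\subset\R$ and a constant $C$ such that, whenever $f(x)\le f_0$,
\begin{align}
\dist(f(x),\Lambda)^{3/4}&\le C(1+\|x\|^2)\|\grad f(x)\|,\label{eq:noncentral}\\
|(\grad f(x),x)|&\le C\|\grad f(x)\|.\label{eq:radial}
\end{align}
\end{lemma}

\begin{proof}
Let $K$ be the identity component of the stabilizer of $\alpha$. Its Lie algebra is $\fk=\ker(\ad\alpha)$, in which $\alpha$ is central. Write $\beta=\zeta+\eta$ with $\zeta\in\fk$ and $\eta\perp\fk$, so that $\zeta+\alpha$ is the moment map of $K$. Put $R=1+\|x\|^2$. By \eqref{eq:gradient},
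\[
[\eta,\alpha]=[\beta,\alpha]=[\beta,\Phi(x)]=d\Phi_x(\beta x).
\]
Since $\Phi$ is quadratic and $\ad\alpha$ is injective on $\fk^\perp$, we get $\|\eta\|\le C\|x\|\,\|\beta x\|$. Therefore $\|\zeta x\|\le\|\beta x\|+\|\eta x\|\le CR\|\beta x\|$. Applying Proposition~\ref{prop:gradient} to $K$, we find a finite set $\Lambda$ with
\[
\dist(\|\zeta\|^2,\Lambda)\le C(R\|\beta x\|)^{4/3}.
\]
Also $\|\eta\|^2\le f_0^{1/3}\|\eta\|^{4/3}\le C(R\|\beta x\|)^{4/3}$. Since $f=\|\zeta\|^2+\|\eta\|^2$, this proves \eqref{eq:noncentral}.

Next we claim that, for all $x\in V$ and $\xi\in\g$,
\begin{equation}\label{eq:pairing}
|\langle\Phi(x),\xi\rangle|\le C(1+\|\Phi(x)\|)\|\xi x\|.
\end{equation}
Acting by $G$ on the pair $(x,\xi)$, we may assume that $\xi\in\ft$. Lemma~\ref{lem:split} with $\delta=\eps>\|\xi x\|$ gives
\[
|\langle\Phi(x),\xi\rangle|=|\langle\Phi_\ft(x)-r,P\xi\rangle+\langle r,\xi\rangle|\le(\|\Phi(x)\|+C)C\eps+\eps,
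\]
and \eqref{eq:pairing} follows. By \eqref{eq:moment} and \eqref{eq:gradient} we have $(\grad f(x),x)=4\langle\Phi(x),\beta\rangle$. As $\Phi$ is bounded on $\{f\le f_0\}$, taking $\xi=\beta$ proves \eqref{eq:radial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence} in general]
Take $f_0=f(x(0))$ and $R(t)=1+\|x(t)\|^2$. Using \eqref{eq:noncentral}, the computation \eqref{eq:length} shows that $\int_0^T R^{-1}\|\dot x\|\,dt<\infty$. By \eqref{eq:radial} we have $|\frac d{dt}\log R|\le CR^{-1}\|\dot x\|$, so $R$ is bounded. Hence $\int_0^T\|\dot x\|\,dt<\infty$, and we conclude as before.
\end{proof}

\begin{remark}
The restriction to $t\ge0$, made also in \cite[Theorem 1.1]{HW11}, is necessary. For $U(1)$ acting on $\C$ with $\alpha=0$, the flow $\dot x=-|x|^2x$ blows up in finite negative time.
\end{remark}

\subsection{Critical representations}\label{subsec:critical}

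From now on $V=\Rep(Q,\bv)$ and $\alpha$ is central. Let $B$ be a critical point of $f$. Let $\mu_1>\dots>\mu_L$ be the eigenvalues of $H(B)$, with eigenspaces $W_1,\dots,W_L$, and put $W_{\le j}=W_1\oplus\dots\oplus W_j$. By \eqref{eq:H}, $H(B)$ commutes with every $B_a$, so each $W_j$ is a subrepresentation of $B$.

\begin{definition}
The \emph{critical type} of $B$ is the sequence of dimension vectors of $W_1,\dots,W_L$. A \emph{Morse stratum} is the set of points whose trajectories converge to critical points of a given type.
\end{definition}

For a graded space $U$, set $d_j(U)=\deg U-\mu_j\dim U$. This is an additive function of the dimension vector.

\begin{lemma}\label{lem:critical}
Let $1\le j\le L$.
\begin{enumerate}
\item $W_j$ is semistable of slope $\mu_j$.
\item Every subrepresentation $U$ of $B$ satisfies $d_j(U)\le d_j(W_{\le j-1})=d_j(W_{\le j})$. If equality holds, then $U^\perp$ is a subrepresentation and $W_{\le j-1}\subseteq U\subseteq W_{\le j}$.
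\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto a subrepresentation $U$. Since $B_a\pi=\pi B_a\pi$, we have $\tr(\pi[B_a,B_a^*])=\|\pi B_a\|^2-\|B_a\pi\|^2=\|\pi B_a(1-\pi)\|^2$. This gives the familiar Chern--Weil identity (cf.\ \cite{Kin94})
\[
\tr(\pi H(B))=\deg U+\tfrac12\sum_a\|\pi B_a(1-\pi)\|^2 .
\]
Thus $\deg U\le\tr(\pi H(B))$, with equality exactly when $U^\perp$ is a subrepresentation. Taking $U\subseteq W_j$ proves (1).

For (2), let $\pi_k$ be the orthogonal projection onto $W_k$. Then $0\le\tr(\pi\pi_k)\le\dim W_k$. The lower bound is attained only if $W_k\perp U$, and the upper bound only if $W_k\subseteq U$. Therefore
\[
d_j(U)\le\sum_k(\mu_k-\mu_j)\tr(\pi\pi_k)\le\sum_{k<j}(\mu_k-\mu_j)\dim W_k .
\]
By (1), the last sum equals both $d_j(W_{\le j-1})$ and $d_j(W_{\le j})$. Equality in the first inequality makes $U^\perp$ a subrepresentation. Equality in the second gives $W_k\subseteq U$ for $k<j$ and $W_k\perp U$ for $k>j$.
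\end{proof}

\section{The Harder--Narasimhan filtration as a growth filtration}\label{sec:HN}

Let $A(t)$ be the trajectory with $A(0)=A$, and let $B$ be its limit. We use the notation of Section~\ref{subsec:critical} for $B$. Define $g(t)\in G_\C$ by the linear equation
\[
\dot g=-2H(A(t))\,g,\qquad g(0)=1 .
\]
Both $A_a(t)$ and $g(t)A_ag(t)^{-1}$ solve $\dot X=-2[H(A(t)),X]$ with $X(0)=A_a$. Hence
\begin{equation}\label{eq:intertwine}
g(t)A_a=A_a(t)g(t).
\end{equation}
Choose real numbers $\lambda_0>\mu_1>\lambda_1>\dots>\mu_L>\lambda_L$, and set
\[
F_j=\Big\{v\in W:\ \int_0^\infty\|e^{2\lambda_jt}g(t)v\|^2\,dt<\infty\Big\}.
\]
The main result of this section is the following, which contains Theorem~\ref{thm:strata}.

\begin{theorem}\label{thm:growth}
The spaces $F_0\subset F_1\subset\dots\subset F_L$ form the Harder--Narasimhan filtration of $A$, and $F_j/F_{j-1}$ has the same dimension vector as $W_j$.
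\end{theorem}

The proof rests on two lemmas. The first computes the dimension of $F_j$. It is classical, and we give the standard argument with an indefinite quadratic form (cf.\ \cite{Per29,Cop78}).

\begin{lemma}\label{lem:perron}
Let $N(t)$, $t\ge0$, be a continuous family of operators on a hermitian space $X$, converging to an invertible self-adjoint operator $N_\infty$. Let $X_+$ and $X_-$ be the positive and negative spectral subspaces of $N_\infty$. Then the space $\mathcal F$ of square-integrable solutions of $\dot u=-N(t)u$ on $[0,\infty)$ has dimension $\dim X_+$.
\end{lemma}

\begin{proof}
Let $J=\pm1$ on $X_\pm$, and let $q(u)=(Ju,u)$. As $JN_\infty$ is positive definite, there are $c,T>0$ such that every solution satisfies
\[
\tfrac d{dt}\,q(u)=-2(Ju,N(t)u)\le-c\|u\|^2\qquad(t\ge T).
\]
If $q(u)\ge0$ on $[T,\infty)$, then integration shows that $u\in\mathcal F$. If instead $q(u(t_0))<0$ for some $t_0\ge T$, then $\|u(t)\|^2\ge-q(u(t_0))>0$ for all $t\ge t_0$, so $u\notin\mathcal F$. Thus $\mathcal F$ consists of the solutions with $q(u)\ge0$ on $[T,\infty)$.

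In particular, no nonzero $u\in\mathcal F$ has $u(T)\in X_-$, so $\dim\mathcal F\le\dim X_+$. Conversely, for $n\ge T$ the solutions with $u(n)\in X_+$ form a space of dimension $\dim X_+$, and they satisfy $q(u)\ge0$ on $[T,n]$. As $n\to\infty$ these spaces have a limit point in the Grassmannian of the solution space, and this limit point is contained in $\mathcal F$.
\end{proof}

The second lemma carries subrepresentations of $A$ to the limit.

\begin{lemma}\label{lem:specialize}
Let $U$ be a subrepresentation of $A$ and let $t_n\to\infty$. Along a subsequence, $g(t_n)U$ converges to a subrepresentation of $B$ with the same dimension vector as $U$.
\end{lemma}

\begin{proof}
The graded subspaces of a given dimension vector form a product of Grassmannians, which is compact. By \eqref{eq:intertwine}, the orthogonal projection $\pi$ onto $g(t_n)U$ satisfies $(1-\pi)A_a(t_n)\pi=0$, and this equation passes to the limit.
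\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The $F_j$ are graded subspaces, and they increase with $j$. They are subrepresentations of $A$, because $A(t)$ is bounded and so \eqref{eq:intertwine} gives $\|g(t)A_av\|\le C\|g(t)v\|$. The functions $e^{2\lambda_jt}g(t)v$ are the solutions of $\dot u=-2(H(A(t))-\lambda_j)u$. Applying Lemma~\ref{lem:perron} on each $V_\ell$, we see that $F_j$ has the same dimension vector as $W_{\le j}$. In particular $F_0=0$ and $F_L=W$, and $F_j/F_{j-1}$ has the dimension vector of $W_j$, and hence slope $\mu_j$.

It remains to show that $F_j/F_{j-1}$ is semistable. Let $U$ be a subrepresentation with $F_{j-1}\subsetneq U\subseteq F_j$. By Lemma~\ref{lem:specialize}, $B$ has a subrepresentation with the same dimension vector as $U$. So Lemma~\ref{lem:critical}(2) gives
\[
d_j(U)\le d_j(W_{\le j-1})=d_j(F_{j-1}),
\]
which says that $U/F_{j-1}$ has slope at most $\mu_j$.
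\end{proof}

\section{The limit as a graded object}\label{sec:limit}

We keep the notation of Section~\ref{sec:HN}. To prove Theorem~\ref{thm:limit}, we split $B$ along the limit of the filtration and then identify each summand.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $0=U_0\subset\dots\subset U_m=W$ be a Harder--Narasimhan--Jordan--H\"older filtration of $A$, and put $S_k=U_k/U_{k-1}$. By Lemma~\ref{lem:specialize}, there is a sequence $t_n\to\infty$ along which every $g(t_n)U_k$ converges to a subrepresentation $U_k'$ of $B$. These limits are nested. Set $T_k=U_k'\cap(U_{k-1}')^\perp$. Then $W=\bigoplus_kT_k$, and $\dim T_k=\dim S_k$. We show that each $T_k$ is a subrepresentation of $B$ isomorphic to $S_k$.

Fix $k$. By Theorem~\ref{thm:growth}, there is a $j$ with $F_{j-1}\subseteq U_{k-1}\subset U_k\subseteq F_j$. All the stable pieces between $F_{j-1}$ and $F_j$ have slope $\mu_j$, so
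\[
d_j(U_{k-1}')=d_j(U_k')=d_j(F_{j-1})=d_j(W_{\le j-1}).
\]
Hence equality holds in Lemma~\ref{lem:critical}(2) for both $U_{k-1}'$ and $U_k'$. It follows that $T_k$ is a subrepresentation of $B$ contained in $W_j$.

Let $\Pi_n$ be the orthogonal projection onto $(g(t_n)U_{k-1})^\perp$. Define a nonzero graded linear map
\[
\phi_n:S_k\to W,\qquad\phi_n(v+U_{k-1})=\Pi_n\,g(t_n)v .
\]
Its image is $g(t_n)U_k\cap(g(t_n)U_{k-1})^\perp$, which converges to $T_k$. Write $\bar A_a$ for the operator induced by $A_a$ on $S_k$. Since $A_a(t_n)$ preserves $g(t_n)U_{k-1}$, equation \eqref{eq:intertwine} gives
\[
\phi_n\bar A_a=\Pi_nA_a(t_n)\phi_n .
\]
Along a subsequence, $\phi_n/\|\phi_n\|$ converges to a nonzero graded map $\phi:S_k\to T_k$. The space $T_k$ is invariant under $B_a$, and $\lim\Pi_n$ is the identity on it. Hence $\phi\bar A_a=B_a\phi$.

The image of $\phi$ is thus a nonzero subrepresentation of $W_j$, so its slope is at most $\mu_j$ by Lemma~\ref{lem:critical}(1). It is also a quotient of the stable representation $S_k$, whose nonzero proper quotients have slope greater than $\mu_j$. Therefore $\phi$ is injective, and it is an isomorphism because $\dim S_k=\dim T_k$.
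\end{proof}

\section{Applications}\label{sec:applications}

We have not assumed that the equation $\Phi=\alpha$ has any solutions. Their existence, due to King \cite{Kin94} for integral parameters, now follows.

\begin{corollary}
Let $\alpha\in(i\R)^\I$ satisfy $\deg W=0$. If $A$ is semistable, then the closure of $G_\C\cdot A$ meets $\Phi^{-1}(\alpha)$. If $A$ is a direct sum of stable representations of slope zero, then $G_\C\cdot A$ itself meets $\Phi^{-1}(\alpha)$.
\end{corollary}

\begin{proof}
The limit $B$ lies in the closure of $G_\C\cdot A$ by \eqref{eq:intertwine}. In both cases $A$ is semistable, so Theorem~\ref{thm:growth} gives $L=1$ and $\mu_1=0$. This means that $\Phi(B)=\alpha$. In the second case $A$ is its own graded object, so $B\cong A$ by Theorem~\ref{thm:limit}.
\end{proof}

Finally, \eqref{eq:intertwine} shows that a trajectory starting in a closed $G_\C$-invariant subset of $\Rep(Q,\bv)$ stays in that subset, as does its limit. As observed in \cite{HW11}, the three theorems therefore restrict to the zero set of the holomorphic moment map of a doubled quiver, from which Nakajima quiver varieties are constructed.

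\end{document}
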